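\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SP}{\mathrm{S}}
\newcommand{\HS}{\mbox{\textsc{H--S}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Viol}{\operatorname{Viol}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\spp}{\operatorname{sp}}
\newcommand{\cl}{\operatorname{cl}}

\title{A dichotomy for symmetric constraint satisfaction problems\\ in the trial and error model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the trial and error model of Bei, Chen and Zhang, an algorithm proposes assignments to a hidden list of constraints and is told only the index of a violated one. Ivanyos, Kulkarni, Qiao, Santha and Sundaram proved several monotone graph properties hard in this model. They left open whether any such property is easy for a better reason than having few minimal graphs. We prove that none is. More generally, we classify all hidden constraint satisfaction problems of bounded arity that are invariant under relabelling, with an arbitrary invariant set of admissible assignments. Assuming a non-uniform form of $\mathrm{FPT}\ne\mathrm{W}[1]$, such a problem is solvable in non-uniform polynomial time if and only if one list of polynomially many assignments contains a solution of every satisfiable instance. This happens exactly when every minimal solution treats all but a bounded number of points alike. Under a non-uniform Exponential Time Hypothesis, we also show that exhaustive search is optimal up to a quasi-polynomial at every running time. The main step is a combinatorial theorem on local consistency in symmetric antichains.
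\end{abstract}

\section{Introduction}

Bei, Chen and Zhang \cite{BCZ13} introduced the trial and error model to measure how much harder a search problem becomes when its input cannot be read. The input is a list of constraints. An algorithm proposes an assignment, and an oracle either accepts it or returns the position in the list of a violated constraint.

Ivanyos, Kulkarni, Qiao, Santha and Sundaram \cite{IKQSS} proved transfer theorems, which turn a hidden constraint satisfaction problem (CSP) into an equivalent problem with a visible input. These theorems do not say which of the resulting problems are tractable. That was decided case by case, and in the original model the answers were almost all negative. For instance, hidden 1SAT, connectivity, bipartite perfect matching and $s$--$t$ connectivity are NP-hard. The only easy monotone graph properties found in \cite[Section~6]{IKQSS} have polynomially many minimal graphs, so that all of them can be tried. The authors left open whether there are any others.

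In this paper we settle that question and determine the tractable cases for all symmetric CSPs.

\paragraph{Symmetric CSPs and exhaustive search.}
For an assignment $a$, let $\Viol(a)$ be the set of all possible constraints that $a$ violates. We call the inclusion-minimal sets of this form \emph{minterms}, and write $N(n)$ for their number. Trying one assignment for each minterm solves every instance, and no shorter fixed list does. We call this algorithm \emph{exhaustive search}.

A CSP is \emph{symmetric} if its constraints are of boundedly many kinds, each concerns boundedly many of $n$ points, and relabelling the points preserves the problem. The assignments may be words, permutations, graphs, hypergraphs or multiplication tables. They may be restricted to any class that is closed under relabelling. The \emph{defect} of a minterm is the least number of points that must be held fixed so that every permutation of the others preserves it.

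\begin{example}\label{ex:main}
For a monotone graph property, a constraint says that some pair is not an edge of the hidden graph. A trial is a minimal graph with the property, and an error is the index of a constraint that forbids one of its edges. The minterms are the minimal graphs. A $k$-clique with many isolated vertices has defect $k$, for $k\ge2$. A spanning star has defect $1$, and a long Hamiltonian path has defect $n-1$.
\end{example}

\noindent\textbf{Dichotomy Theorem (informal statement).} \emph{Under standard hardness assumptions, a hidden symmetric CSP is solvable in polynomial time if and only if $N(n)$ is polynomially bounded, if and only if its minterms have bounded defect. Moreover, if it is solvable in time $T(n)\,m^{O(1)}$ on instances with $m$ constraints, where $T(n)\ge n$, then $N(n)\le 2^{(\log T(n))^{O(1)}}$.}

\medskip
The precise statements are Theorems~\ref{thm:poly} and~\ref{thm:quasi}. No relation is assumed between the problems at different values of $n$.

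\paragraph{Outline of the proof.}
By the transfer theorem, it suffices to prove hardness of the following problem: given some forbidden sets, find a minterm that contains none of them. Take a minterm $A$ of large defect and move several of its points independently. We would like the positions of these points to act as the variables of a hard problem. This works when $A$ is a smallest minterm (Section~\ref{sec:encoding}). Otherwise smaller minterms may produce false solutions, and there may be too many of them to forbid.

\medskip
\noindent\textbf{Example~\ref{ex:main} continued.} Consider the property of containing an odd cycle or a spanning balanced complete bipartite graph. Let $A$ be the bipartite graph, and let the moves swap vertices between its sides. A long odd cycle on the moving vertices lies in no moved copy of $A$, but each proper subset of its edges does. So short forbidden sets cannot remove it. The remedy is to move the vertices of the cycle instead.

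\medskip
In general the new minterm may have false solutions of its own, and so on. Our main step, Theorem~\ref{thm:core}, shows that this regress stops. It states that if every positive set is locally imitated by a minterm of small defect, then all minterms have small defect.

\paragraph{Comparisons with earlier work.}
The hardness results of \cite{BCZ13,IKQSS} for the index revealing oracle concern particular problems, or CSPs over a fixed alphabet with all assignments admissible. For those problems they give NP-hardness, which is a stronger conclusion than ours. It cannot be expected in general: the hidden property of containing a clique of size $\lfloor\log n\rfloor$ is solvable in quasi-polynomial time. Arad et al.~\cite{ABG} obtain algorithms for hidden satisfiability by changing the oracle.

Finding a subgraph that avoids forbidden edge sets has been studied for individual properties, such as trees, paths and matchings \cite{DPSW} and cuts \cite{RRS}. Hommelsheim, Jehmlich and M\"uhlenthaler \cite{HJM} classify rainbow matching by the structure of the colour classes. We know of no earlier classification that ranges over all properties.

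From \cite{IKQSS} we take the oracle simulation in Lemma~\ref{lem:transfer}. We also use finite supports as in the theory of nominal sets \cite{Pitts}, local consistency in the spirit of \cite{FV}, the $\varepsilon$-net theorem \cite{HW}, and the idea of random separation \cite{CCC}.

\paragraph{Organization.}
Section~\ref{sec:prelim} defines the model and Section~\ref{sec:main} states the dichotomy theorems. Section~\ref{sec:encoding} gives the basic reduction, and Section~\ref{sec:core} proves the combinatorial theorem. Sections~\ref{sec:poly} and~\ref{sec:quasi} complete the two lower bounds.

\section{Preliminaries}\label{sec:prelim}

\subsection{The model of symmetric CSPs}

Logarithms are binary, $[n]=\{1,\dots,n\}$, and $V^{(r)}$ is the set of $r$-tuples of distinct elements of $V$. For every $n$, a CSP $\SP$ has a set $W_n$ of admissible assignments and a set $X_n$ of possible constraints. Assignments have length polynomial in $n$, and $\Viol(a)\subseteq X_n$ is computable in polynomial time. An instance is a list of $m$ constraints. As in the general model of \cite{IKQSS}, repetitions are allowed.

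Let $\M_n$ be the set of minterms and $N(n)=|\M_n|$. An instance is satisfiable if and only if it is disjoint from some minterm. For $A\in\M_n$, the instance $X_n\setminus A$ is satisfied only by assignments with $\Viol(a)=A$. So $N(n)$ is the least length of a list that contains a solution of every satisfiable instance.

We call $\SP$ \emph{symmetric} if there are constants $r,s\ge1$ such that, for every $n\ge r$, the group $S_n$ acts on $X_n$ and:
\begin{itemize}
\item there are at most $s$ orbits;
\item each constraint is fixed by the pointwise stabilizer of some $r$ points;
\item the family $\{\Viol(a):a\in W_n\}$ is invariant.
\end{itemize}
This includes every CSP of constant arity with a constant number of relations whose admissible set is invariant under permuting the variables. It also includes all monotone properties of graphs, digraphs and hypergraphs of fixed rank. For bipartite graphs we let $S_n$ act on both sides at once. For graphs with designated vertices we let it act on the remaining vertices.

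Each orbit is an equivariant image of $[n]^{(r)}$. Giving a constraint several names does not change the problem, so from now on
\[
X_n=[s]\times[n]^{(r)} .
\]
We call the elements of $X_n$ \emph{tuples} and those of $[n]$ \emph{vertices}. An image of a set of tuples under a given group is a \emph{translate} of it.

Vertices $u,v$ are \emph{twins} for $A\subseteq X_n$ if the transposition $(u\,v)$ preserves $A$. This is an equivalence relation, and the defect of $A$ is $n$ minus the size of a largest twin class. At most
\begin{equation}\label{eq:count}
n^k\,2^{s(k+1)^r}
\end{equation}
sets have defect at most $k$. The vertices missed by a maximal family of disjoint non-twin pairs are mutual twins. So such a family has at least half as many pairs as the defect.

\subsection{Hidden CSPs and forbidden sets}

In the hidden problem $\HS$, the algorithm knows $n$ and $m$. When it proposes $a\in W_n$, the oracle accepts if $a$ is a solution, and otherwise returns the index of an arbitrary violated constraint. The algorithm must find a solution or report that there is none. This problem is denoted $\HS_\emptyset$ in \cite{IKQSS}.

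A \emph{term} is a subset of $X_n$. A family $\Phi$ of terms \emph{accepts} a set $G$ if no member of $\Phi$ is a subset of $G$. The \emph{avoidance problem} asks whether a given family accepts some minterm.

\begin{lemma}[{\cite[Section~3]{IKQSS}}]\label{lem:transfer}
If $\HS$ is solvable in time $T$ on $m$ constraints, then the avoidance problem for $m$ terms is solvable in time polynomial in $T$, $m$ and $n$.
\end{lemma}

\begin{proof}
Let the terms be $T_1,\dots,T_m$. Run the algorithm for $\HS$, which we may assume submits its output as a last trial. On a trial $a$, return an index $j$ with $T_j\subseteq\Viol(a)$. If there is no such index, stop and answer yes. If this never happens within the time bound, answer no.

A yes answer is correct. Conversely, suppose that $\Viol(a^*)$ is accepted, and choose $C_j\in T_j\setminus\Viol(a^*)$. All our replies are legitimate for the satisfiable instance $(C_1,\dots,C_m)$. The algorithm must therefore propose a solution of that instance, and on such a trial we answer yes.
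\end{proof}

\subsection{Discussion on the model}

Our lower bounds hold for non-uniform algorithms, and hence for deterministic and bounded-error randomized ones. We use two hypotheses.
\begin{description}
\item[(W)] For every $C$ there is a $k$ such that, for all large $\nu$, $k$-Clique on $\nu$-vertex graphs has no circuits of size $\nu^C$.
\item[(E)] There is an $\varepsilon>0$ such that, for all large $v$, 3SAT on $v$ variables has no circuits of size $2^{\varepsilon v}$.
\end{description}
These are the non-uniform, almost-everywhere forms of $\mathrm{FPT}\neq\mathrm{W}[1]$ and of the Exponential Time Hypothesis. The usual reduction \cite{IPZ,CHKX} shows that (E) implies (W). We need hardness at all large lengths because a CSP may be nontrivial only for rare values of $n$.

The classification is specific to the original oracle and to unrestricted instances. Hidden 1SAT has $N(n)=2^n$, yet it becomes easy if the oracle reveals the variable or if repetitions are excluded \cite{IKQSS}. Revealing the relation can also help. Take the alphabet $\{0,1,*,\bot\}$ and the unary relations $\{0,*\}$ and $\{1,*\}$. Admit the binary words, and the $n$ words with one $\bot$ and $*$ elsewhere. Then $N(n)=2^n+n$ for $n\ge2$. If the last $n$ words all fail, the revealed relations leave a single binary candidate, so $n+1$ trials suffice.

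\section{Dichotomy Theorems for Hidden CSPs}\label{sec:main}

\begin{theorem}\label{thm:poly}
Assume {\rm(W)}. For every symmetric CSP $\SP$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\HS$ is solvable in non-uniform polynomial time;
\item[(b)] $N(n)$ is polynomially bounded;
\item[(c)] the minterms have bounded defect.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:quasi}
Assume {\rm(E)}. For every $r$ there is a constant $C$ with the following property. If $\SP$ is symmetric with parameter $r$, and $\HS$ is solvable non-uniformly in time $T(n)\,m^{O(1)}$ with $T(n)\ge n$, then $\log N(n)=O((\log T(n))^C)$.
\end{theorem}

Exhaustive search takes time $N(n)\,n^{O(1)}$. So $T(n)$ can be quasi-polynomial exactly when $N(n)$ is, and the same holds for bounds of the form $2^{n^{o(1)}}$. In Theorem~\ref{thm:poly}, (c) implies (b) by \eqref{eq:count}, and (b) implies (a) by exhaustive search. The remaining implication is proved in Section~\ref{sec:poly}.

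\begin{corollary}
Assume {\rm(W)}, and let $\mathcal P$ be a monotone graph property decidable in polynomial time. The hidden version of $\mathcal P$ is in $\mathrm P$ if and only if there is a $k$ such that every minimal graph of $\mathcal P$ has a clique or independent set which contains all but $k$ vertices and whose members have the same neighbours outside it.
\end{corollary}

\begin{proof}
The condition is (c). If it holds, list all graphs of defect at most $k$ and try those that are minimal for $\mathcal P$. This is a uniform polynomial-time algorithm. The converse is Theorem~\ref{thm:poly}.
\end{proof}

\section{Reductions from a Smallest Minterm}\label{sec:encoding}

We first show that few terms suffice to separate a simple family from all other sets of at least the same size. We use the $\varepsilon$-net theorem \cite{HW} in the following form. If a family of subsets of a nonempty finite set $D$ has VC dimension at most $v$, then some $O(v+1)$ elements of $D$ meet all its members of size at least $|D|/2$.

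\begin{lemma}\label{lem:sep}
Let $\mathcal A$ be a family of $L\ge1$ subsets of a finite set $O$, all of size $a$, with VC dimension at most $v$. There are $(2L|O|)^{O(v+1)}$ subsets of $O$, none contained in a member of $\mathcal A$, such that every $G\subseteq O$ with $|G|\ge a$ and $G\notin\mathcal A$ contains one of them.
\end{lemma}

\begin{proof}
Given $G$, choose $A^*\in\mathcal A$ minimizing $p=|G\setminus A^*|$. Then $p\ge1$ and $|A^*\setminus G|\le p$. Put $D=G\setminus A^*$. Choose $Z\subseteq D$ of size $O(v+1)$ that meets every set $D\setminus A$, $A\in\mathcal A$, of size at least $p/2$. If $A\in\mathcal A$ contains $Z$, then $|D\setminus A|<p/2$. Since $|G\setminus A|\ge p$, this gives $|(G\cap A^*)\setminus A|>p/2$.

Form $U\subseteq O$ by omitting each element independently with probability $(2L)^{-2/p}$. With probability at least $(2L)^{-2}$, the set $U$ avoids $A^*\setminus G$. Independently, with probability at least $1/2$, it meets $(G\cap A^*)\setminus A$ for every $A\in\mathcal A$ containing $Z$. When both events occur, $Z\cup(U\cap A^*)$ is a subset of $G$ and of no member of $\mathcal A$.

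For each $p\le|O|$ take $8L^2|O|$ independent samples $U$. A given $G$ is served by none of them with probability at most $e^{-|O|}$, so some choice of samples serves every $G$. Now list the sets $Z\cup(U\cap A^*)$, over all samples $U$, all $A^*\in\mathcal A$ and all $Z$ of the above size. Discard those contained in a member of $\mathcal A$.
\end{proof}

A \emph{block} for a minterm $A$ is a set $Q$ of at least two vertices with a distinguished vertex $z$, such that the other vertices of $Q$ are mutual twins and $z$ is not their twin. Every non-twin pair is a block.

\begin{lemma}\label{lem:encode}
Let $\Gamma\le S_n$, let $\Phi$ be a $\Gamma$-invariant family of terms, and let $A$ have minimum size among the minterms accepted by $\Phi$. Suppose that $A$ has $(2r+1)p$ disjoint blocks $Q$ of size $q$, each with $\Sym(Q)\le\Gamma$.

Then deciding whether some $x\in[q]^p$ avoids $M$ given partial assignments reduces to the avoidance problem with at most $|\Phi|+n^{C_0}+M$ terms. Here $C_0$ depends only on $r$ and $s$. The reduction takes non-uniform time polynomial in $n$ and the number of terms.
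\end{lemma}

\begin{proof}
For each block $Q$ choose a tuple of $A$ that some element of $\Sym(Q)$ maps outside $A$. This tuple meets at most $r$ other blocks. A digraph of out-degree at most $r$ is $(2r+1)$-colourable. So we can select blocks $Q_1,\dots,Q_p$, with distinguished vertices $z_j$ and chosen tuples $e_j$, such that $e_j$ meets no selected block other than $Q_j$.

Let $\Delta=\prod_j\Sym(Q_j)$. The $\Delta$-translates of $A$ are the sets $A_x=\prod_j(z_j\,x_j)A$ with $x_j\in Q_j$, and $\Phi$ accepts all of them. Let $O_j$ be the $\Delta$-orbit of $e_j$. The set $A_x\cap O_j$ depends only on $x_j$; call it $T_{j,x_j}$. The stabilizer of $A\cap O_j$ in $\Sym(Q_j)$ is a proper subgroup containing the stabilizer of $z_j$, which is a maximal subgroup. Hence the $q$ sets $T_{j,u}$ are distinct. They have equal size, so $T_{j,u}\subseteq A_x$ if and only if $u=x_j$.

Each $\Delta$-orbit $O$ of tuples meets at most $r$ selected blocks. Whether a tuple lies in $A_x$ depends only on which of its entries are coordinates of $x$. So the family $\{A_x\cap O\}_x$ has at most $n^r$ members and at most $(rt+1)^r$ traces on any $t$ tuples. Its VC dimension is therefore bounded in terms of $r$. Add to $\Phi$ the terms that Lemma~\ref{lem:sep} gives for this family, for every $O$.

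Every $A_x$ is still accepted. Any accepted minterm $G$ has $|G\cap O|\le|A\cap O|$ for all $O$, with equality only if $G\cap O$ is a translate of $A\cap O$. Since $|G|\ge|A|$, equality holds everywhere. In particular, for each $j$ we have $G\cap O_j=T_{j,x_j}$ for some $x_j$.

Finally, identify each $Q_j$ with $[q]$. For every forbidden partial assignment $(u_j)_{j\in J}$, add the term $\bigcup_{j\in J}T_{j,u_j}$. An accepted minterm now yields a solution $x$, and a solution $x$ yields the accepted minterm $A_x$.
\end{proof}

\begin{remark}
For $q=2$ the orbits have at most $2^r$ elements, so the added terms can be listed directly. Taking $\Phi=\emptyset$, we see that $\HS$ is NP-hard whenever a smallest minterm of defect $n^{\Omega(1)}$ can be constructed in polynomial time. This covers 1SAT, spanning trees, cycle covers and perfect matchings at once.
\end{remark}

\section{Local Consistency in Symmetric Antichains}\label{sec:core}

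This section is purely combinatorial. We work with a countably infinite vertex set $V$ and with $X=[s]\times V^{(r)}$.

\paragraph{Frames and supports.}
A \emph{frame} is a partition of $V$ into finitely many classes, each a singleton or infinite. We identify it with the group $\Delta$ of all permutations that preserve every class. Let $F_\Delta$ be the set of vertices that form singleton classes, and let $\Delta_{(S)}$ be the pointwise stabilizer of $S$.

A set $Y\subseteq X$ is \emph{supported} by $S$ over $\Delta$ if $\Delta_{(S)}$ preserves $Y$. It is \emph{$c$-small} if it has a support of at most $c$ vertices. A finitely supported set has a least finite support $\spp(Y)$, whose elements we call \emph{special}. These are the vertices $y$ of infinite classes such that $(y\,v)Y\ne Y$ for all but finitely many $v$ in the class of $y$. Refining the frame only removes the new singletons from the least support. We use two simple facts about a finitely supported set $Y$ and $\delta\in\Delta$.
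\begin{enumerate}
\item[(F1)] Whether a tuple $e$ lies in $\delta Y$ depends only on the images under $\delta$ of the special vertices in the classes that $e$ meets.
\item[(F2)] If $Y\subseteq\delta Y$, then $Y=\delta Y$. Indeed, $\delta$ agrees on $\spp(Y)$ with an element of $\Delta$ of finite order.
\end{enumerate}

Let $\M$ be a $\Sym(V)$-invariant antichain of subsets of $X$, each finitely supported over $\Sym(V)$. We call its members minterms. For a minterm $G$, the notation $\spp(G)$ refers to $\Sym(V)$. A set is \emph{positive} if it contains a minterm. We say that $G$ is \emph{$c$-consistent} with $B$ over $\Delta$ if every $c$-small subset of $G$ lies in a $\Delta$-translate of $B$.

\begin{theorem}\label{thm:core}
For every $r$ and every function $K$ with positive integer values there is a $k_0$ with the following property. Suppose that
\begin{quote}
$(*)$\quad for every frame $\Delta$, every positive set $B$ and every $c\ge1$, some minterm with at most $K(c)$ special vertices outside $F_\Delta$ is $c$-consistent with $B$ over $\Delta$.
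\end{quote}
Then every minterm has fewer than $k_0$ special vertices.
\end{theorem}

We assume $(*)$ for the rest of the section. The proof has three steps. We first strengthen $(*)$ so that any one class can be held fixed. We then bound the number of special vertices needed within a single class. Finally we run a descent that ends after a bounded number of rounds.

\subsection{Holding one class fixed}

\begin{lemma}\label{lem:pin}
For every $c\ge1$ there is a $K_1\ge1$, depending only on $c$ and $K$, with the following property. Let $B$ be a minterm, and let $\Delta$ be a frame in which each infinite class contains at most one special vertex of $B$. Then there is a minterm $G$ with at most $K_1$ special vertices outside $F_\Delta$ such that, for every infinite class $Q$ and every $c$-small $T\subseteq G$, some $\delta\in\Delta$ is trivial on $Q$ and satisfies $T\subseteq\delta B$.
\end{lemma}

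\begin{proof}
In each infinite class $Q$ choose a vertex $y_Q$, taking the special vertex of $B$ if there is one. Say that a set $T$ \emph{excludes} $u\in Q$ if no $\delta\in\Delta$ satisfies both $\delta y_Q=u$ and $T\subseteq\delta B$. In that case $\pi T$ excludes $\pi u$ for every $\pi\in\Delta$. Call $u$ \emph{good} for $G$ if no $c$-small subset of $G$ excludes it.

It suffices to find $G$ with a good vertex in every infinite class. We can then translate $G$ so that the vertices $y_Q$ are good. A permutation $\delta$ that fixes $y_Q$ can be made trivial on $Q$ without changing $\delta B$.

Put $b=2c+K(c)$ and $c'=b(c+1)$. Let $G_1$ be given by $(*)$ for $\Delta$, $B$ and $c'$. Call an infinite class \emph{bad} if it has no good vertex for $G_1$. We claim that
\begin{equation}\label{eq:bad}
\text{no $b$-small subset of $G_1$ excludes infinitely many vertices of a bad class.}
\end{equation}
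Such a subset would exclude every vertex of the class outside its support. Add a $c$-small subset of $G_1$ excluding each of the at most $b$ remaining vertices. The union is $c'$-small and lies in no translate of $B$, which contradicts the choice of $G_1$.

Refine $\Delta$ to a frame $\Delta'$ as follows. Split each bad class into more than $c+K(c)$ infinite classes, each with at most one special vertex of $G_1$. In every other infinite class that meets $\spp(G_1)$, turn one good vertex into a singleton. Let $G$ be given by $(*)$ for $\Delta'$, $G_1$ and $c$. It has at most $K_1=K(c')+K(c)$ special vertices outside $F_\Delta$. Below, smallness refers to $\Delta$ unless we say otherwise.

Suppose that $Q$ is not bad. Let $u$ be its new singleton, or any of its vertices if $Q$ misses $\spp(G_1)$. In the latter case all vertices of $Q$ are good for $G_1$, by symmetry. In both cases $u$ is good for every $\Delta'$-translate of $G_1$. Every $c$-small subset of $G$ lies in such a translate, so $u$ is good for $G$.

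Suppose that $Q$ is bad. We show that any $u\in Q\setminus\spp(G)$ is good for $G$. Assume instead that some $T\subseteq G$, with a support $S$ of size at most $c$, excludes $u$. For $v\in Q\setminus S$, the set $T_v=(u\,v)T$ excludes $v$. Also $\pi T_v=T_{\pi v}$ for $\pi\in\Delta_{(S)}$.

Let $Q'$ be the union of the $\Delta'$-classes inside $Q$ that miss $S\cup\spp(G)$. It is infinite and omits at most $c+K(c)$ of these classes. The set $\bigcup_{v\in Q'}T_v$ lies in $G$ and is supported by $S$ over $\Delta'$. It therefore lies in some $\Delta'$-translate $G_2$ of $G_1$. Put
\[
S^*=S\cup\bigl(\spp(G_2)\cap(Q\setminus Q')\bigr),\qquad\text{so that } |S^*|\le b.
\]
For every $v\in Q\setminus S^*$ we have $T_v\subseteq G_2$. This is known for $v\in Q'$. Any other such $v$ is not special for $G_2$, and $T_v=(v\,v')T_{v'}$ for $v'\in Q'\setminus\spp(G_2)$. Thus $\bigcup_{v\in Q\setminus S^*}T_v$ is a $b$-small subset of $G_2$ that excludes infinitely many vertices of $Q$. Translating back to $G_1$ contradicts \eqref{eq:bad}.
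\end{proof}

\subsection{Few special vertices in each class}

Fix a minterm $A$ with special vertices $z_1,\dots,z_k$, where $k\ge1$. Our aim is to bound $k$. Let $\Gamma$ be a frame whose classes are infinite sets $P_1,\dots,P_k$ with $z_i\in P_i$. For the rest of this section, an \emph{orbit} is an orbit of $\Gamma$ on $X$. There are finitely many.

Define the \emph{closure} of $Y\subseteq X$ one orbit at a time:
\[
\cl(Y)\cap O=\bigcap\{\gamma A\cap O:\ \gamma\in\Gamma,\ Y\cap O\subseteq\gamma A\},
\]
where an empty intersection equals $O$. This is a closure operator and it commutes with $\Gamma$. The set $A$ is closed.

Let $K_1$ be the constant of Lemma~\ref{lem:pin} for $c=r+r^2$, and put $d=(r+2)K_1$. Note that $d$ does not depend on $k$. A set of vertices is \emph{thin} if it has at most $d$ vertices in each $P_i$. Let $G^S$ denote the largest subset of $G$ that is invariant under $\Gamma_{(S)}$.

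\begin{lemma}\label{lem:thin}
For every minterm $G$ there is a thin set $S$ such that $\cl(G^S)$ is positive.
\end{lemma}

\begin{proof}
For minterms $G'$ and $G$, write $G'\preceq G$ if for every thin $S$ there is a thin $S'$ with $(G')^S\subseteq\cl(G^{S'})$. This relation is reflexive and transitive. If $G'\preceq G$ and $\spp(G')$ is thin, then taking $S=\spp(G')$ proves the lemma. It therefore suffices to show the following: if $G$ has more than $d$ special vertices in some $P=P_i$, then some $G'\preceq G$ has fewer special vertices than $G$.

Refine $\Gamma$ to a frame $\Delta$. Its singletons are the vertices of $F=\spp(G)\setminus P$. Its infinite classes are the sets $P_j\setminus F$ for $j\ne i$, and classes $Q$ that partition $P$, each containing exactly one special vertex $y_Q$ of $G$. Let $G'$ be given by Lemma~\ref{lem:pin} for $G$, $\Delta$ and $c=r+r^2$. Then
\[
|\spp(G')|\le|F|+K_1<|\spp(G)| .
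\]
Call a class $Q\subseteq P$ \emph{dirty} if it meets $\spp(G')$. There are at most $K_1$ dirty classes. So the union $R$ of the other classes inside $P$ is infinite.

Let $S$ be thin. Let $S'$ agree with $S$ outside $P$. Inside $P$, let it consist of $\spp(G')\cap P$ and, from each dirty class $Q$, of $r+1$ vertices including $y_Q$. Then $S'$ is thin. Also $(G')^S\subseteq(G')^{S'}$, because $\Sym(P\setminus S')$ preserves $G'$. We show that $(G')^{S'}\subseteq\cl(G^{S'})$. For this, take $e\in(G')^{S'}$ and $\gamma\in\Gamma$ with $e\notin\gamma A$. We must find a tuple in the orbit of $e$ that lies in $G^{S'}\setminus\gamma A$.

Let $T=\Gamma_{(S')}e\subseteq G'$. Let $E$ consist of the entries of $e$ that lie in $S'$, together with $r$ vertices of $P_j\setminus(S'\cup F)$ for each $j\ne i$ such that $e$ meets $P_j$. Then $|E|\le r+r^2$. Let $T_0$ be the set of tuples of $T$ whose entries all lie in $E\cup F\cup R$. It is supported by $E$ over $\Delta$. Let $Q^*$ be the class containing $\gamma z_i$. By the choice of $G'$, some $\delta\in\Delta$ is trivial on $Q^*$ and satisfies $T_0\subseteq\delta G$.

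This inclusion survives multiplying $\delta$ on the left by an element of $\Delta_{(E)}$, or on the right by an element of $\Delta$ that fixes $\spp(G)$ pointwise. We may thus make $\delta$ trivial on $R$ and outside $P$. In each dirty class $Q\ne Q^*$ we may arrange that $\delta y_Q\in S'$, since $E\cap Q\subsetneq S'\cap Q$. We may then take $\delta$ to be $(y_Q\ \delta y_Q)$ on $Q$. Now $\delta$ moves only vertices of $(S'\cap P)\setminus Q^*$. It therefore commutes with $\Gamma_{(S')}$ and preserves $\gamma A$.

The special vertices of $\delta G$ lie in $S'\cup F\cup R$. So every tuple of $T$ can be moved into $T_0$ by an element of $\Gamma_{(S')}$ that fixes these special vertices: send the entries outside $E\cup F\cup R$ to unused non-special vertices of $E\setminus S'$ or $R$. Hence $T\subseteq\delta G$. The $\Gamma_{(S')}$-orbit of $\delta^{-1}e$ is $\delta^{-1}T\subseteq G$, and so $\delta^{-1}e\in G^{S'}\setminus\gamma A$.
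\end{proof}

\subsection{The descent}

The subsets of an orbit $O$ that have a thin support over $\Gamma$ fall into at most $h=2^{(d+1)^r}$ classes under translation. By (F2), a strictly increasing chain of such subsets has at most $h$ members. The \emph{height} of such a subset is the largest number of members in such a chain ending at it. Height is invariant under $\Gamma$.

Call a set \emph{tame} if it is closed and its intersection with each orbit has a thin support. A \emph{state} consists of a tame positive set $B$, a union $L$ of orbits called \emph{live}, and a finite set $F$ of vertices, such that:
\begin{itemize}
\item $B\setminus L$ is supported by $F$ over $\Gamma$;
\item no proper subset of $B$ that contains $B\setminus L$ is tame and positive.
\end{itemize}
Its \emph{weight} is $|\spp(B)\setminus F|$, with supports taken over $\Gamma$. Its \emph{level} is the largest height of $B\cap O$ over live orbits $O$, or $0$ if there are none. A state of level $0$ has weight $0$.

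\begin{lemma}\label{lem:descent}
Let $w\ge0$, $t=(r+1)2^w$ and $c=trd$. If some state has weight greater than $K(c)$, then some state of smaller level has weight greater than $w$.
\end{lemma}

\begin{proof}
Let $(B,L,F)$ be the given state. Refine $\Gamma$ to a frame $\Delta$ with $F_\Delta=F$ in which each infinite class $Q$ has at most one special vertex of $B$. Call this vertex $y_Q$ when it exists. The group $\Delta$ preserves $B\setminus L$. Let $G$ be given by $(*)$ for $\Delta$, $B$ and $c$, and let $S$ be given by Lemma~\ref{lem:thin}.

Any $t$ orbits involve at most $tr$ of the classes $P_i$. The part of $G^S$ in these orbits is therefore $c$-small, and lies in some $\delta B$ with $\delta\in\Delta$. As $\delta B$ is closed, it also contains the corresponding part of $\cl(G^S)$. In particular $\cl(G^S)\setminus L\subseteq B\setminus L$. So $(B\setminus L)\cup\cl(G^S)$ is tame and positive. Let $B'$ be minimal among its tame positive subsets that contain $B\setminus L$. Such a set exists because chains of tame sets are finite. Then
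\begin{equation}\label{eq:local}
\text{for any $t$ orbits, some $\delta B$ with $\delta\in\Delta$ contains the part of $B'$ in these orbits.}
\end{equation}

\emph{No $\Delta$-translate of $B$ contains $B'$.} Suppose that $B'\subseteq\delta B$. Then $B'=\delta B$, by the minimality of $B$. The weight exceeds $K(c)$, so some class $Q$ contains a vertex $y_Q$ but no special vertex of $G$. The vertex $y_Q$ is special for $B\cap O$ for some live orbit $O$. Let $T=G^S\cap O$, and choose $\pi\in\Sym(Q)$ that moves $\delta y_Q$. The set $T\cup\pi T$ is a $2rd$-small subset of $G$, so it lies in some $\delta'B$. Since $\delta B\cap O\subseteq\cl(T)$, the closed set $\delta'B$ contains both $\delta B\cap O$ and $\pi\delta B\cap O$. By (F2) these two sets are equal. But they have different special vertices in $Q$, a contradiction.

\emph{The new state.} Call a live orbit $O$ \emph{tight} if $B'\cap O=\delta B\cap O$ for some $\delta\in\Delta$. Say that a tight orbit $O$ \emph{forces} the vertices of $\spp(B'\cap O)\setminus F$. If $O$ forces $u\in Q$, then $y_Q$ exists, and by (F2) every $\delta'\in\Delta$ with $B'\cap O\subseteq\delta'B$ satisfies $\delta'y_Q=u$.

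Let $F'$ consist of $F$ and all forced vertices. Let $L'$ be the union of the live orbits that are not tight. Then $(B',L',F')$ is a state. For $O\subseteq L'$, statement \eqref{eq:local} gives $B'\cap O\subsetneq\delta B\cap O$ for some $\delta$. Hence the level has decreased.

\emph{The new weight.} Put $U=\spp(B')\setminus F'$ and suppose that $|U|\le w$. Give each vertex $y_Q$ a list of destinations. If $Q$ has a forced vertex, the list consists of one such vertex. Otherwise it consists of $U\cap Q$ and one vertex of $Q\setminus\spp(B')$. There are at most $2^w$ ways to choose destinations for all the $y_Q$. For each way, fix $\delta\in\Delta$ realizing it and a tuple $e_\delta\in B'\setminus\delta B$.

Mark the orbit of each $e_\delta$. For every class that meets $e_\delta$ and has a forced vertex, also mark a tight orbit that forces its listed vertex. At most $(r+1)2^w=t$ orbits are marked. By \eqref{eq:local}, some $\delta'B$ contains the part of $B'$ in all of them.

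After multiplying $\delta'$ on the left by an element of $\Delta$ that fixes $\spp(B')$ pointwise, we may assume that $\delta'y_Q$ is on the list whenever $Q$ has no forced vertex. Let $\delta$ be the fixed permutation that makes the same choices in these classes. The marked tight orbits show that $\delta'y_Q=\delta y_Q$ also in the remaining classes met by $e_\delta$. Since $e_\delta\in\delta'B$, fact (F1) gives $e_\delta\in\delta B$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Put $w_0=0$ and $w_{j+1}=K\bigl((r+1)2^{w_j}rd\bigr)$. By Lemma~\ref{lem:descent} and induction, a state of level at most $j$ has weight at most $w_j$. The triple $(A,X,\emptyset)$ is a state, because $\M$ is an antichain. It has weight $k$ and level at most $h$. So $k_0=w_h+1$ works, and this number depends only on $r$ and $K$.
\end{proof}

\section{The Polynomial-Time Dichotomy}\label{sec:poly}

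The following statement is unconditional.

\begin{theorem}\label{thm:reduction}
For all $r,s$ there is a $C_1$ such that for every $k\ge2$ there are $k_0,n_0$ with the following property. Let $n\ge n_0$, and suppose that some member of $\M_n$ has defect at least $k_0$. Then, for some $\nu\ge n$, $k$-Clique on $\nu$-vertex graphs reduces in non-uniform time $(k\nu)^{C_1}$ to the avoidance problem for $\M_n$.
\end{theorem}

\begin{proof}
Put $K(c)=3k(2r+1)(c+1)$, and let $k_0$ be given by Theorem~\ref{thm:core}. All values of $c$ used below are bounded in terms of $r,s,k$, and $n$ is large compared with them.

\emph{Two sufficient conditions.} Let $\Gamma\le S_n$ be the group preserving every class of some partition of $[n]$. Let $\Phi$ be a $\Gamma$-invariant family of at most $n^{c+1}$ terms, and let $A$ be a smallest minterm that it accepts. We claim that each of the following conditions implies the conclusion.
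\begin{enumerate}
\item[(i)] There are $K(c)$ vertices, each sharing its class with at least $\sqrt n$ mutual twins of which it is not a twin.
\item[(ii)] $\Gamma=S_n$, and every twin class of $A$ has fewer than $\sqrt n$ vertices.
\end{enumerate}
In case (i) we can choose $K(c)$ disjoint blocks of size $q=\lceil n^{1/3}\rceil$, each inside a class, and we take $p=3k(c+1)$. In case (ii) there are at least $n/3$ disjoint non-twin pairs, and we take $q=2$ and $p=k\lceil(c+1)\log n\rceil$. In both cases Lemma~\ref{lem:encode} applies. Group its $p$ variables into $k$ variables, each with $\nu=q^{p/k}\ge n^{c+1}$ values. Being a $k$-clique in a given $\nu$-vertex graph is expressed by at most $k^2\nu^2$ forbidden partial assignments. So there are at most $\nu+\nu^{C_0}+k^2\nu^2$ terms in all, which proves the claim.

\emph{Reduction to bounded defect.} Let $\Phi_0$ consist of all minterms of defect less than $k_0$. By \eqref{eq:count} it has at most $n^{k_0+1}$ members. It accepts exactly the other minterms; let $\mu$ be their minimum size. Put $D=K(k_0)\ge k_0$. If a minterm of size $\mu$ has defect at least $D$, then (i) or (ii) holds with $\Gamma=S_n$ and $c=k_0$, and we are done. So assume that all members of
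\[
\M^\circ=\{A\in\M_n:|A|\le\mu\}
\]
have defect less than $D$. One of them has defect at least $k_0$.

\emph{Passing to infinitely many vertices.} Embed $[n]$ in $V$. A member of $\M^\circ$, supported by a set $S$ of fewer than $D$ vertices, extends uniquely to a subset of $X$ supported by $S$. Let $\M$ consist of all $\Sym(V)$-translates of these extensions. The members of $\M$ whose support lies in any given $n$-element set restrict there to a copy of $\M^\circ$. For $n\ge2D+r$, extension preserves and reflects inclusion. Hence $\M$ is an antichain, and it has a member with at least $k_0$ special vertices.

By Theorem~\ref{thm:core}, condition $(*)$ fails for some frame $\Delta$, positive set $B$ and integer $c$. It still fails if we replace $B$ by a minterm inside it, so assume $B\in\M$. Given $r,s,D$, there are only finitely many possible families $\M$. Fix one such triple $(\Delta,B,c)$ for each of them in advance, and take $n$ large with respect to all these triples.

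\emph{Returning to $n$ vertices.} Identify $[n]$ with a subset of $V$ that contains $F_\Delta$, $\spp(B)$ and at least $2\sqrt n$ vertices of each infinite class. Let $\Gamma\le S_n$ be the group of the induced partition, and let $B_n=B\cap X_n\in\M^\circ$. Let $\Phi$ consist of the subsets of $X_n$ that are preserved by the pointwise stabilizer in $\Gamma$ of at most $c$ vertices and lie in no $\Gamma$-translate of $B_n$. This family is $\Gamma$-invariant and has $O(n^c)\le n^{c+1}$ members. It accepts $B_n$. So a smallest minterm $A$ accepted by $\Phi$ has size at most $\mu$, and belongs to $\M^\circ$.

The extension $\bar A$ of $A$ is $c$-consistent with $B$ over $\Delta$. To see this, let $T\subseteq\bar A$ have a support $S$ of size at most $c$. After applying an element of $\Delta$ that fixes $\spp(\bar A)$ pointwise, we may assume $S\subseteq[n]$. Since $\Phi$ accepts $A$, we have $T\cap X_n\subseteq\gamma B_n$ for some $\gamma\in\Gamma$. Every tuple of $T$ can be moved into $X_n$ by an element of $\Delta$ that fixes $S\cup\gamma\spp(B)$ pointwise. Thus $T\subseteq\gamma B$.

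As $(*)$ fails, $\bar A$ has more than $K(c)$ special vertices outside $F_\Delta$. Each shares its class with at least $2\sqrt n-D\ge\sqrt n$ non-special vertices of $[n]$. So (i) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
It remains to show that (a) implies (c). Suppose that (a) holds and the defects are unbounded. For each $k$, Theorem~\ref{thm:reduction} then applies to infinitely many $n$. Together with Lemma~\ref{lem:transfer}, it gives circuits of size $(k\nu)^{C_2}$ for $k$-Clique, for infinitely many $\nu$. The exponent $C_2$ does not depend on $k$, which contradicts (W).
\end{proof}

\section{Superpolynomial Running Times}\label{sec:quasi}

The bound $k_0$ of Theorem~\ref{thm:core} grows too quickly to give Theorem~\ref{thm:quasi}. Here we use a second descent, with blocks of size two, that loses only a polynomial in each round.

For a family $I$ of disjoint pairs in $[n]$, let $\Delta_I\cong\{0,1\}^I$ be the group generated by the corresponding transpositions. Its orbits on $X_n$ have size at most $2^r$. A pair is \emph{active} for a set if its transposition changes that set. Call $G$ \emph{$t$-compatible} with $B$ if any $t$ or fewer tuples of $G$ lie together in some $\Delta_I$-translate of $B$. As before, a set is positive if it contains a minterm.

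A \emph{configuration} is a pair $(I,B)$ such that:
\begin{itemize}
\item $B$ is positive, and every pair of $I$ is active for $B$;
\item no proper subset of $B$ that contains all the $\Delta_I$-orbits lying inside $B$ is positive.
\end{itemize}
An orbit $O$ is \emph{live} if $\emptyset\ne B\cap O\ne O$. Its \emph{rank} is $(r+1)|B\cap O|$ plus the number of pairs of $I$ that are active for $B\cap O$. That number is between $1$ and $r$. The rank of the configuration is the largest rank of a live orbit, or $0$ if there is none. It is at most $\rho=(r+1)2^r+r$, and it is $0$ only when $I=\emptyset$.

\begin{lemma}\label{lem:bool}
Let $(I,B)$ be a configuration and let $t\ge2^r$. Suppose that some minterm $G$ is $t$-compatible with $B$, and that some pair of $I$ is not active for $G$. Then there is a configuration $(I',B')$ of smaller rank with
\[
(r+1)2^r\,(2|I'|+1)^{r^2}>t .
\]
\end{lemma}

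\begin{proof}
Let $Z$ be the union of the orbits lying inside $B$. Let $B'$ be minimal among the positive sets between $Z$ and $Z\cup G$. Then $B'$ is $t$-compatible with $B$, and it agrees with $B$ on the orbits that are not live.

No translate $xB$ contains $B'$. Otherwise $B'=xB$, by the minimality of $B$. Take a pair $\tau\in I$ that is not active for $G$, and a live orbit $O$ such that $\tau$ is active for $B\cap O$. Then $G\cap O$ contains the two different sets $xB\cap O$ and $\tau xB\cap O$. It is thus larger than $B\cap O$, which contradicts $t$-compatibility.

Call a live orbit $O$ \emph{tight} if $|B'\cap O|=|B\cap O|$. Then $B'\cap O$ is a translate of $B\cap O$. Both sets have the same active pairs, which we call the pairs of $O$. Let $J\subseteq I$ consist of the pairs that are active for $B'$. Choose $I'\subseteq J$ maximal such that no tight orbit has all its pairs in $I'$. Then $(I',B')$ is a configuration. Each of its live orbits $O'$ lies in an old live orbit $O$. If $O$ is not tight, then $|B'\cap O'|<|B\cap O|$. If $O$ is tight, then $|B'\cap O'|\le|B\cap O|$ and $O'$ has fewer active pairs. So the rank has decreased.

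By maximality, each $\tau\in J\setminus I'$ is a pair of some tight orbit $O_\tau$ whose other pairs all lie in $I'$. The condition $B'\cap O_\tau\subseteq xB$ depends only on the coordinates of $x$ at the pairs of $O_\tau$. Given those in $I'$, it holds for at most one value of $x_\tau$.

Extend each $\xi\in\{0,1\}^{I'}$ to some $x\in\{0,1\}^I$, using this value of $x_\tau$ whenever it exists. Choose $e\in B'\setminus xB$, and let $O$ be its orbit. Let $E_\xi$ be the part of $B'$ that lies in $O$ or in some $O_\tau$ with $\tau\in J\setminus I'$ meeting $e$. Then $|E_\xi|\le(r+1)2^r$. Let $p_\xi$ be the restriction of $\xi$ to the pairs of $I'$ that meet $e$ or are pairs of one of these $O_\tau$. It has at most $r^2$ coordinates.

No $x'$ extending $p_\xi$ satisfies $E_\xi\subseteq x'B$. Such an $x'$ would agree with $x$ on every pair of $J$ that meets $e$. The condition $B'\cap O\subseteq x'B$ depends on no other coordinate, since the pairs outside $J$ preserve $B'$. We would then have $e\in xB$.

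There are at most $(2|I'|+1)^{r^2}$ distinct partial assignments $p_\xi$, and every $x'$ extends one of them. Keep one set $E_\xi$ for each. Their union is a subset of $B'$ that lies in no translate of $B$, so it has more than $t$ elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quasi}]
Let $n$ be large and put $b=\lceil\log T(n)\rceil\ge\log n$. Consider a configuration $(I,B)$ with $t=\lfloor|I|^{1/3}\rfloor\ge b$. Let $\Phi$ consist of all sets of at most $t$ tuples that lie in no $\Delta_I$-translate of $B$. It is $\Delta_I$-invariant, has $2^{O(t^2)}$ members, and accepts the minterms inside $B$. Let $G$ be a smallest minterm that it accepts. Then $G$ is $t$-compatible with $B$.

Suppose that every pair of $I$ is active for $G$. Lemma~\ref{lem:encode}, with $q=2$, reduces 3SAT on $v=\lfloor t^3/(2r+1)\rfloor$ variables to the avoidance problem with $2^{O(t^2)}$ terms. Since $T(n)\le2^t$, Lemma~\ref{lem:transfer} gives circuits of size $2^{O(t^2)}=2^{O(v^{2/3})}$ for 3SAT. For large $n$ this contradicts (E). Hence Lemma~\ref{lem:bool} applies, and gives a configuration of smaller rank with $|I'|=\Omega(|I|^{1/(3r^2)})$.

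Now let $A$ be any minterm, and let $I$ be a maximal family of disjoint non-twin pairs for $A$. Then $(I,A)$ is a configuration. The rank can decrease at most $\rho$ times, so within $\rho$ rounds we reach a configuration with fewer than $b^3$ pairs. Therefore $|I|=O(b^{C'})$ with $C'=3(3r^2)^\rho$. The defect of $A$ is at most $2|I|$. By \eqref{eq:count}, $\log N(n)=O(b^{rC'+1})$.
\end{proof}

\end{document}
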